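\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,longtable}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Pj{{\mathbb P}}
\def\Borch{\operatorname{Borch}}
\def\ord{\operatorname{ord}}
\def\Fam#1{{\mathcal F}_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Three Lines of Borcherds Products]
{Three Lines of Antisymmetric Paramodular Borcherds Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko, Poor and Yuen attached an antisymmetric meromorphic paramodular
Borcherds product to each rational point of certain algebraic sets in
$\Pj^{23}$. They found two lines and asked for the irreducible components.
We prove that the components are rational points and rational lines, and
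that up to symmetry there are exactly three lines. On these lines the product
is holomorphic exactly when its leading theta block is a holomorphic Jacobi
form. Up to rescaling this happens for twenty forms, among them four new
forms of weight~$2$, of levels $338$, $578$, $722$ and $1058$.
\end{abstract}

\maketitle

\section{Introduction}

This article finds all infinite families of solutions of the diophantine
problem posed by Gritsenko, Poor and Yuen in \cite{GPY}. For each
$c\in\N^{24}$ with product $1080$ they defined an algebraic cone
$A_c\subseteq\C^{24}$. Their main theorem says that each nonzero integral
point of $A_c$ gives an antisymmetric meromorphic paramodular Borcherds
product. A computer search gave them two projective lines for one choice
of~$c$, fourteen holomorphic products on these lines, and one more off them.
Three of these fifteen forms have weight~$2$; their levels are $587$, $713$
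and $893$. They asked for the irreducible components of $A_c$, and remarked
that they had no direct explanation of why its equations can be solved.

Gritsenko and Wang \cite{GW} later constructed infinitely many holomorphic
antisymmetric products of weights $3$ and $4$ by restricting products of
singular weight. For the classification of such singular products see Sun,
Wang and Williams \cite{SWW}. Poor, Shurman and Yuen developed the inflation
method further in \cite{PSY2}, and in \cite{PSY1} gave an algorithm that finds
all cuspidal Borcherds products of one given weight and level. To our
knowledge the question about $A_c$ has remained open, even as to its
dimension.

We sharpen the main theorem of \cite{GPY} in two ways.

\smallskip\noindent
{\bf Components} (Theorem~\ref{second}). {\it For every $c$, the
projectivization of $A_c$ is a finite union of rational points and rational
lines. Up to signs and order of the coordinates there are exactly three lines,
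the two known ones and a new one. They occur for exactly five multisets~$c$.}

\smallskip\noindent
{\bf Holomorphy} (Theorem~\ref{holo}). {\it On the three lines, the Borcherds
product is holomorphic if and only if its leading theta block is a holomorphic
Jacobi form. Up to rescaling there are exactly twenty such products.}
\smallskip

It follows that the construction of \cite{GPY} yields only finitely many
holomorphic products up to rescaling, over all $c$ and all weights. The list
contains four new antisymmetric forms of weight~$2$. They have levels $2p^2$
for $p=13,17,19,23$, and they are not cusp forms.

Our answer is incomplete in one respect. We bound the height of the points off
the lines, but we do not enumerate them.

Section~4 explains all three lines by one identity. The classification is in
sections 5 and~6. We specialize a family so that the factor of length five in
its equation degenerates, solve the resulting problem in one variable, and
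lift the three solutions. Section~7 treats holomorphy.

\section{Background}

We use the notation of \cite{GPY} for the paramodular group $K(N)$, for Jacobi
forms, and for the index raising operator $V_2$ of \cite{EZ}. Thus
$q=e(\tau)$, $\zeta=e(z)$, and $\vartheta_v(\tau,z)=\vartheta(\tau,vz)$, where
$\vartheta$ is the odd Jacobi theta function. A paramodular form of weight $k$
is {\it antisymmetric\/} if its Fricke eigenvalue is $(-1)^{k+1}$. Put
$$
s_v=\zeta^{v}+\zeta^{-v},\qquad
[r]_v=\sum_{i=0}^{r-1}\zeta^{(i-\frac{r-1}2)v},
$$
so that $s_0=2$, $[r]_0=r$ and $[2]_{2v}=s_v$. For $c\in\N^{24}$ with
$\prod c_j=1080$, the set $A_c$ consists of the $d\in\C^{24}$ for which
\begin{equation}\label{Ac}
\prod_{j=1}^{24}[c_j]_{d_j}=\sum_{i<j}s_{d_i}s_{d_j}-\sum_j s_{d_j}+24
\end{equation}
holds identically in $z$.

\begin{thm}[{\cite[sections 5 and 6]{GPY}}]\label{gpy}
Let $d\ne0$ be an integral point of $A_c$ with $k$ zero entries, and put
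$N=\frac12\sum d_j^2$. Set
$$
\phi_d=\eta^{2k}\prod_{d_j\ne0}\frac{\vartheta_{|d_j|}}{\eta},\qquad
\Theta_d=\prod_{j=1}^{24}\frac{\vartheta_{c_jd_j}}{\vartheta_{d_j}},\qquad
\psi_d=\frac{\phi_d|V_2}{\phi_d}-\Theta_d,
$$
where a factor of $\Theta_d$ with $d_j=0$ means $c_j$. Then $N\in\N$, and
$\psi_d=q^{-1}+\sum_js_{d_j}+O(q)$ is a weakly holomorphic Jacobi form of
weight $0$ and index $N$ with integral coefficients. The product
$\Borch(\psi_d)$ is an antisymmetric meromorphic form of weight $k$ for
$K(N)$, with leading Fourier-Jacobi coefficient $\phi_d$.
\end{thm}

The quotient $\Theta_d$ is determined by its $q^0$-term, which is
(\ref{Ac}). Hence $\psi_d$ depends only on the multiset of the $|d_j|$.
Replacing $d$ by a multiple only rescales the variables of the product, so we
consider primitive~$d$.

We call $(n,r)$ {\it singular\/} if $r^2>4Nn$. The multiplicities in the
divisor of $\Borch(\psi)$ are sums of singular coefficients $c(n,r;\psi)$, see
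\cite{GN}. These coefficients depend only on $r^2-4Nn$ and on
$\pm r\bmod 2N$. So the product is holomorphic if those with $0\le r\le N$ are
nonnegative.

For $v\in\R^{24}$ put
$$
\ord(v)=\tfrac12\min\{|v-h|^2: h\in(\Z+\tfrac12)^{24}\}-1 .
$$
Then $x\mapsto\ord(xd)$ is the order function of $\phi_d$ from \cite{GSZ}, and
$\phi_d\in J_{k,N}$ if and only if $\ord(xd)\ge0$ for all real $x$.

\section{Boxes and Exterior Squares}

Let $\Lambda$ be a lattice. We read $\zeta^v$, $s_v$ and $[r]_v$ in the group
ring of $\Lambda\otimes\Q$. For $F$ in this ring, $F(1)$ is the sum of the
coefficients, $F^{(2)}$ is obtained by doubling all exponents, and $\bar F$ by
negating them. We call $F$ {\it symmetric\/} if $F=\bar F$, and we put
$\wedge^2F=\frac12(F^2-F^{(2)})$.

Let $W=\sum_js_{d_j}-1$, so that $W(1)=47$. The right side of (\ref{Ac}) is
$\wedge^2W-1$. By the rule $[rr']_v=[r]_v[r']_{rv}$, the left side splits into
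seven factors of prime length. This suggests a definition that covers all $c$
at once.

\begin{df}
A {\sl solution\/} in $\Lambda$ is a list $d\in\Lambda^{24}$ that generates
$\Lambda$ and satisfies
\begin{equation}\label{box}
W^2-W^{(2)}-2=2P,\qquad P=[5]_a\prod_{i=1}^3[3]_{b_i}\prod_{i=1}^3[2]_{e_i},
\end{equation}
for some {\sl steps\/} $a,b_i,e_i$. Its {\sl rank\/} is the rank of $\Lambda$.
\end{df}

Each step is a difference of two exponents of the {\it box\/} $P$, so it lies
in $\Lambda$. A surjection of lattices carries solutions to solutions.

The first lemma goes back to Selfridge and Straus \cite{SS}.

\begin{lm}\label{unique}
If $\wedge^2F=\wedge^2G$, and $F(1)=G(1)$ is not a power of $2$, then $F=G$.
In particular $P$ determines $d$ up to signs and order.
\end{lm}

\begin{proof}
The difference $\delta=F-G$ satisfies $\delta\,(F+G)=\delta^{(2)}$. Suppose its
Taylor series at $z=0$ starts in degree $j\ge1$. Then $2F(1)=2^j$.
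\end{proof}

\begin{lm}\label{cheb}
Let $K$ be a field of characteristic not $2$, and let $\sigma$ be an
automorphism of $K$. If $w\in K[y,y^{-1}]$ is not constant and
$w(y)^2=w^\sigma(y^2)+2$, then $w=\gamma y^n+\gamma^{-1}y^{-n}$ with
$\gamma^\sigma=\gamma^2$.
\end{lm}

\begin{proof}
After inverting $y$ if necessary, the leading term is $\gamma y^n$ with $n>0$.
Then $\gamma^\sigma=\gamma^2$, so $w_0=\gamma y^n+\gamma^{-1}y^{-n}$ satisfies
the same equation. The difference $\delta=w-w_0$ satisfies
$\delta\,(w+w_0)=\delta^\sigma(y^2)$. If $\delta\ne0$ has degree $j<n$, this
gives $j+n=2j$, which is false.
\end{proof}

\section{A Motivating Identity}

Consider the following $23$ linear forms in $\alpha$ and $\beta$:
\begin{gather*}
0,\ 0,\ \beta,\ \beta,\ 2\beta,\ 2\beta,\ 3\beta,\ 4\beta,\\
\alpha+j\beta\ \ (|j|\le1),\qquad \alpha+j\beta\ \ (|j|\le3),\qquad
2\alpha+j\beta\ \ (|j|\le2).
\end{gather*}
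Let $\Fam1$ be this list with $2\alpha+3\beta$ appended, and let $\Fam2$ be
this list with $\beta$ appended. Up to signs and order these are the two
families of \cite{GPY}. The new family is
$$
\Fam3:\qquad j\beta\ \ (0\le j\le7),\qquad \alpha+j\beta\ \ (-7\le j\le8).
$$
The corresponding levels $N(\alpha,\beta)$ are
$$
17\alpha^2+6\alpha\beta+42\beta^2,\qquad 15\alpha^2+38\beta^2,\qquad
8\alpha^2+8\alpha\beta+242\beta^2 .
$$
These forms have different discriminants, so the families are inequivalent.

\begin{lm}\label{three}
The lists $\Fam1$, $\Fam2$, $\Fam3$ are solutions in
$\Z\alpha\oplus\Z\beta$, with boxes
\begin{align*}
\Fam1:\quad&[5]_\beta[3]_{\alpha+\beta}[3]_{\alpha-\beta}[3]_{2\beta}
[2]_{\alpha}[2]_{2\alpha}[2]_{\alpha+2\beta},\\
\Fam2:\quad&[5]_\beta[3]_{\alpha+\beta}[3]_{\alpha-\beta}[3]_{\alpha}
[2]_{2\beta}[2]_{\alpha+2\beta}[2]_{\alpha-2\beta},\\
\Fam3:\quad&[15]_\beta[8]_{2\beta}[3]_\alpha[3]_{\alpha+\beta}.
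\end{align*}
\end{lm}

\begin{proof}
Let $Y$ be a product of factors $[r]_v$ with $r$ odd. Then $Y^{(2)}=YY'$,
where $Y'$ is $Y$ with alternating signs. For any $u$ we get
\begin{equation}\label{split}
\wedge^2(Y+s_u)-1=YR,\qquad R=s_u+\tfrac12(Y-Y').
\end{equation}
All three families have $W=Y+s_u$ with $Y(1)=45$. So it only remains to factor
$R$, which has $24$ terms.

For the first two families $Y=[5]_\beta[3]_{\alpha+\beta}[3]_{\alpha-\beta}$,
and
$$
\tfrac12(Y-Y')=s_\beta\left(s_{2\alpha}+[3]_{2\beta}+[3]_{2\beta}s_\alpha\right).
$$
For $u=2\alpha+3\beta$ we have
$s_u+s_\beta s_{2\alpha}=[3]_{2\beta}s_{2\alpha+\beta}$, and hence
$R=[3]_{2\beta}s_\alpha(s_{\alpha+\beta}+s_\beta)$. For $u=\beta$ we have
$R=s_\beta(s_\alpha+1)(s_\alpha+s_{2\beta})$. Now use
$s_v+s_w=[2]_{v+w}[2]_{v-w}$.

For $\Fam3$ we have $Y=[15]_\beta[3]_\alpha$ and $u=\alpha+8\beta$. Here
$R=s_u+[8]_{2\beta}+[7]_{2\beta}s_\alpha=[8]_{2\beta}[3]_{\alpha+\beta}$.
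\end{proof}

\section{First Version of Main Result}

\begin{thm}\label{first}
Every solution of rank at least two has rank two. Up to signs and order it is
$\Fam1$, $\Fam2$ or $\Fam3$ for some basis $\alpha,\beta$ of $\Lambda$.
\end{thm}

We first solve the degenerate problem in one variable.

\begin{lm}\label{degen}
For a solution in $\Z$ with $a=0$, one of the following holds.
\begin{align*}
\text{\rm(I)}\quad&W=16s_1+15,&P&=120\,[3]_1^2,\\
\text{\rm(II)}\quad&W=5s_2+10s_1+17,&P&=10\,[3]_1^3[2]_1^2,\\
\text{\rm(III)}\quad&W=6s_2+10s_1+15,&P&=15\,[3]_1^2[2]_1^2[2]_2 .
\end{align*}
\end{lm}

\begin{proof}
We take all steps nonnegative and put $H=P/5$.

\smallskip
{\it Step 1: reduction modulo $5$.} By Lemma~\ref{cheb} and $W(1)=47$, we have
$W\equiv s_n \bmod 5$ for some $n\ge0$. The coefficients of $W-s_n$ are at
least $-3$ and divisible by $5$, so they are nonnegative. Thus
$$
W=s_n+5X,\qquad X=1+s_{t_1}+s_{t_2}+s_{t_3}+s_{t_4},
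$$
with $t_i\ge0$ and $\gcd(n,t_1,\dots,t_4)=1$. Equation (\ref{box}) becomes
\begin{equation}\label{H}
2H=5X^2+2s_nX-X^{(2)} .
\end{equation}
This gives the following values of $H(-1)$.
$$
\begin{array}{c|ccccc}
\text{number of odd }t_i&0&1&2&3&4\\ \hline
n\text{ even}& &68&0&12&104\\
n\text{ odd}&180&48&-4&24&132
\end{array}
$$
The number of odd $e_i$ is even, because $H$ has integral exponents. If it is
two then $H(-1)=0$, and otherwise $H(-1)=\pm8\cdot3^j$. Two cases remain.
\begin{itemize}
\item[(a)] Exactly three $t_i$ are odd, $n$ is odd, and all $e_i$ are even.
\item[(b)] Exactly two $t_i$ are odd, $n$ is even, and two $e_i$ are odd.
\end{itemize}
Let $t>0$ be the largest $t_i$, and let $h$ be its multiplicity. Let $m$ be the
leading coefficient of $H$. It is the product of the lengths of the factors
of $H$ with step $0$. By (\ref{H}), $m$ equals $h$, $h(5h+1)/2$ or
$h(5h-1)/2$, according as $n>t$, $n=t$ or $n<t$. Since $m$ divides $216$, we
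get $m\in\{1,2,3,4,9,24\}$. In particular some $b_i$ is positive. Comparing
degrees gives
\begin{equation}\label{deg}
t+\max(n,t)=b_1+b_2+b_3+\tfrac12(e_1+e_2+e_3).
\end{equation}

\smallskip
{\it Step 2: if $b=b_i>0$ then $[3]_b$ divides $X$.} The zeros of $[3]_b$ form
a finite set that is stable under squaring. On this set $W$ is real and
$W(\zeta^2)=W(\zeta)^2-2$. Hence $|W|\le2$ there, and so $|X|\le4/5$. The set
is also Galois stable, so the algebraic integers $X(\zeta)$ vanish.

We draw two consequences. First, exactly one or all four of the $t_i$ are
divisible by $3$. Indeed the nine exponents of $X$, taken modulo $3b$, are
invariant under translation by $b$. So the odd number of them divisible by $3$
is $3$ or $9$.

Second, if $b>t/2$ then $X=[3]_b[3]_{b'}$ for some $b'$. Indeed the exponents
of $X$ in one class modulo $b$ occupy at most four consecutive places. A
nonnegative polynomial of degree at most three that is divisible by $1+T+T^2$
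has a nonnegative quotient. So $X/[3]_b$ is nonnegative and symmetric, with
coefficient sum $3$.

\smallskip
{\it Step 3: if $e=e_i>0$ then $e\in\{1,2,4\}$. If $e$ is even, exactly two
$t_i$ are odd. If $e=4$, the $t_i$ are $\pm1,\pm2,\pm3,4$ modulo $8$.}

At the roots of $\zeta^e+1$, equation (\ref{H}) gives $5X^2-4|X|\le9$, so
$|X|\le9/5$. Modulo $\zeta^e+1$ write $X\equiv g_0+\sum_{0<j<e/2}g_js_j$, where
$g_0$ is odd. The mean of $X^2$ over these roots is $g_0^2+2\sum g_j^2$, which
is therefore $1$ or $3$. If it is $3$, then $X\equiv\pm(1+y)$ with
$y=\pm s_j$. This $y$ takes values in $[-2,\frac45]$, with mean $0$ and mean
square $2$. That contradicts $(y+2)(\frac45-y)\ge0$. Hence
\begin{equation}\label{eps}
X\equiv\epsilon=\pm1,\qquad X^{(2)}\equiv5+2\epsilon s_n \pmod{\zeta^e+1}.
\end{equation}
Modulo $\zeta^e+1$ we have $s_{j+e}\equiv-s_j$, and the $s_j$ with
$0\le j<e/2$ are independent. So a vanishing sum of terms $s_j$ splits into
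pairs $s_j+s_{j+e}$, with one term $s_{e/2}$ left over if the number of terms
is odd. In the rest of this step indices are taken up to sign and order.

Let $\epsilon=-1$. Then $(t_i)\equiv(e,\frac e2,j,j+e)\bmod 2e$, and the second
congruence in (\ref{eps}) reads $s_{2j}+s_n+s_e\equiv0$. Thus
$\{2j,n\}\equiv\{0,\frac e2\}$. So $e$ divides $4n$ and every $4t_i$, and $e$
is $2$ or $4$. If $e=2$, only one $t_i$ is odd, contrary to Step~1. If $e=4$,
then $j$ is odd by primitivity, and the claim holds.

Let $\epsilon=1$. Then $(t_i)\equiv(j,j+e,l,l+e)\bmod 2e$, and the second
congruence reads $s_{2j}+s_{2l}+s_e+s_{n+e}\equiv0$. The possible pairings give
two cases. In each, $l$ is prime to $f$ by primitivity.
\begin{itemize}
\item[(i)] With $f=e$: $(t_i)\equiv(0,0,l,l)$ and $n\equiv2l \bmod f$.
\item[(ii)] With $f=e/2$: $(t_i)\equiv(l,l,l,l)$ and $n\equiv0\bmod f$.
Moreover $j\equiv l+f\bmod 2f$.
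\end{itemize}
For $\zeta^f=1$ and $s=\zeta^l+\zeta^{-l}$, equation (\ref{H}) gives
$$
\text{(i)}\ \ H=2(s+2)(s^2+5s+13),\qquad \text{(ii)}\ \ H=2(19s^2+14s+4).
$$
Step 2 shows that $3\nmid f$. Suppose a prime $p\ge5$ divides $f$, and take
$\zeta$ of order $p$. Each factor of the box $H$ is then a unit, $\pm2$ or $3$,
and $s+2$ is a unit. So the quadratic factor above is a unit times $2^i3^{i'}$.
For $p=5$ its norm is $124$ or $619$, a contradiction. For $p\ge7$ it is not
divisible by $2$ or $3$, because $1,s,s^2$ belong to an integral basis. It is
not a unit either, because all its conjugates exceed $1$.

Thus $f$ is a power of $2$. In case (i), $4\mid f$ would give
$H(\sqrt{-1})=52$, which the box cannot produce. In case (ii), $2\mid f$ would
make all $t_i$ odd. So $e\le2$ in both cases, and for $e=2$ exactly two $t_i$
are odd.

\smallskip
{\it Step 4: case} (a). By Step~3 all $e_i$ vanish. Then $m=24$, so $h=3$ and
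$n=t$, and $W=16s_t+5[3]_r$ with $r<t$. Lemma~\ref{cheb} modulo $3$ forces
$r=0$. Hence $t=1$, and we have (I).

\smallskip
{\it Step 5: case} (b). By Step~3 we may take $e_1=e_2=1$ and
$e_3\in\{0,2,4\}$. We claim that $X=[3]_b[3]_{b'}$ for some $b,b'$. By Step~2
we may assume that all $b_i\le t/2$. If $n>t$, then (\ref{deg}) gives
$t\le e_3$. If $n\le t$, then $m>1$, so $e_3$ or some $b_i$ is zero, and
(\ref{deg}) gives $t\le2$ or $t\le1+e_3/2$ respectively. Now $e_3=4$ forces
$t\ge4$. So either $t=e_3=4$ and $X=[3]_1[3]_3$, or $t\le2$. In the latter
case the $t_i$ are $0,1,1,2$ by Step~2, and $X=[3]_1^2$. This proves the claim.

The $t_i$ are now $b,b',b+b',|b-b'|$. So $b$ and $b'$ are odd, $t=b+b'$ is
even, and $h=1$. Equation (\ref{H}) becomes
$$
H=XR,\qquad R=s_n+2s_{b+b'}+2s_{b-b'}+3s_b+3s_{b'}+2,
$$
and $m$ divides $R$ by Gauss's lemma. If $n<t$, then $m=2$, which forces $b=b'$
and $n=0$. If $n=t$, then $m=3$, which forces $b=b'$. By primitivity these are
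(II) and (III).

Finally let $n>t$, so that $m=1$ and $n\ge t+2$. The coefficient of
$\zeta^{n+t-1}$ in $H$ is the number of steps equal to $1$, namely
$2+\#\{i:b_i=1\}$. By (\ref{H}) it is also the coefficient of $\zeta^{t-1}$ in
$X$, which counts the ones among $b,b'$. So $b=b'=1$ and no $b_i$ equals $1$.
This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
It suffices to treat rank two. In larger rank, surjections $\Lambda\to\Z^2$
give solutions of rank two in which the determinant of two fixed entries is
arbitrarily large, and the three families do not allow this.

Let $\Lambda$ have rank two. Then $a\ne0$, since otherwise Lemma~\ref{degen}
would bound the images of the $d_j$ under all surjections $\Lambda\to\Z$.
Choose a surjection $\pi:\Lambda\to\Z$ with $\pi(a)=0$. Identify
$\Lambda\otimes\Q$ with $\Q^2$ so that $\pi$ is the first coordinate and
$a=(0,1)$, and write $\zeta^{(i,\nu)}=x^iy^\nu$. We remain free to replace $x$
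by $xy^\nu$. A scalar subscript, as in $s_\nu$ or $[r]_\nu$, now refers to the
variable $y$. Let $Q(y)$ be the product of the factors of $P$ whose steps lie
in $\ker\pi$. At $y=1$ we are in one of the cases of Lemma~\ref{degen}, and
that case determines the images of all the steps up to sign.

Let $\omega=e(1/3)$. If $[3]_{(1,-\lambda)}$ is a factor of $P$, then
$w(y)=W(\omega y^\lambda,y)$ satisfies the equation of Lemma~\ref{cheb}, with
$K=\Q(\omega)$ and $\sigma$ complex conjugation. Its value at $y=1$ is $2$ in
case (II) and $-1$ otherwise. So for some $n\in\Q$, possibly zero,
\begin{equation}\label{coset}
W(\omega y^\lambda,y)=
\begin{cases}
y^n+y^{-n}&\text{in case (II),}\\
\omega y^n+\omega^2y^{-n}&\text{in cases (I) and (III).}
\end{cases}
\end{equation}

\smallskip
{\it Case} (I). Write $W=xA+B+x^{-1}\bar A$, where $A,B$ depend on $y$ and
$B=\bar B$. Normalize $x$ so that
$P=Q\,[3]_{(1,\lambda)}[3]_{(1,-\lambda)}$. The coefficients of $x^2$ and $x$
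give $\wedge^2A=Q$ and $AB=Qs_\lambda$, so $A$ is symmetric. Now (\ref{coset})
says that $y^{\pm\lambda}A-B=y^{\pm n}$. If $\lambda=0$, then $B=A-1$, and
$AB=2\wedge^2A$ gives $A=A^{(2)}$. Then $Q$ is constant, which is false. So
$\lambda\ne0$, and $(y^\lambda-y^{-\lambda})A=y^n-y^{-n}$ with $A(1)=16$. Hence
$A=[16]_{2\lambda}$ and $B=[15]_{2\lambda}$. This is $\Fam3$, with
$\alpha=(1,-\lambda)$ and $\beta=(0,2\lambda)$.

\smallskip
{\it Preparation for} (II) {\it and} (III). Write
$$
W=x^2A+xB+C+x^{-1}\bar B+x^{-2}\bar A,\qquad C=\bar C,
$$
and normalize $x$ so that $P=Q\,(x^4+Ex^3+\cdots)$. Then
$$
\wedge^2A=Q,\qquad AB=QE .
$$
Since $A(1)$ is $5$ or $6$, Lemma~\ref{unique} gives $A=\bar A$. It follows
that the constant term of $Q$ is at least $2$ in case (II), and at least $3$
in case (III). We also have
\begin{equation}\label{D}
W(\omega y^\lambda,y)=\omega^2D_\lambda+\omega\bar D_\lambda+C,\qquad
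D_\lambda=y^{2\lambda}A+y^{-\lambda}\bar B .
\end{equation}
For $F=A,B,C,W,P$ define the moments $F_j=(y\partial_y)^jF|_{y=1}$. Put
$s=x+x^{-1}$. Then $W_1=B_1(x-x^{-1})$ and $W_2=A_2(s^2-2)+B_2s+C_2$.
Differentiating (\ref{box}) gives
\begin{equation}\label{mom}
P_1=B_1(x-x^{-1})(W_0-s),\qquad P_2=W_0W_2+W_1^2-2W_2(x^2).
\end{equation}
A nonnegative polynomial in $y$, divided by its coefficient sum, is a
probability distribution on the exponents. Mean, variance and third central
moment add under multiplication. The variance of $[r]_\nu$ is
$(r^2-1)\nu^2/12$. The second moment of $\wedge^2A$ is $(A(1)-2)A_2$.

\smallskip
{\it Case} (II). Here $Q=[5]_1[2]_e$, and its constant term forces
$e\in\{0,2,4\}$. Accordingly $A_2=\frac{20}3$, $10$ or $20$. We have
$$
P=Q\prod_{i=1}^3[3]_{(1,-\lambda_i)}\prod_{j=1}^2[2]_{(1,-\mu_j)},\qquad
E=\sum y^{\lambda_i}+\sum y^{\mu_j},
$$
with $2\sum\lambda_i+\sum\mu_j=0$. At $x=\omega$ we have $P_1=0$ and
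$W_0-s=3$, so $B_1=0$. Hence $E$ has mean zero, and therefore
$\sum\lambda_i=0$ and $(\mu_j)=(\mu,-\mu)$.

By (\ref{coset}) and (\ref{D}), each $D_{\lambda_i}$ is symmetric, and
$C-D_{\lambda_i}$ has the form $s_n$. The vanishing of the third moment of
$D_{\lambda_i}$ reads
$$
30\lambda_i^3+(6A_2-3B_2)\lambda_i=B_3 .
$$
From $AB=QE$ we get $B_3=2\sum\lambda_i^3$. Summing over $i$ now gives
$\sum\lambda_i^3=0$. So $(\lambda_i)=(0,\lambda,-\lambda)$, and $B$ is
symmetric. We take $\lambda,\mu\ge0$.

The second equation of (\ref{mom}) at $x=1$ and $x=-1$, and the variance of
$AB=QE$, give
\begin{align*}
2A_2+2B_2+C_2&=\tfrac{36}5A_2+32\lambda^2+12\mu^2,\\
10A_2-18B_2+5C_2&=-20\mu^2,\\
B_2&=A_2+4\lambda^2+4\mu^2 .
\end{align*}
Elimination yields $4\mu^2-6\lambda^2=A_2$. For $A_2=\frac{20}3$ and $A_2=20$
this has no rational solution, by descent modulo $3$. So $e=2$, and $A=[5]_1$
by Lemma~\ref{unique}. Also $2\mu^2=3\lambda^2+5$, whence $\mu>\lambda>0$.

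The symmetry of $D_\lambda$ gives $B=s_\lambda A$, and so
$s_\lambda[5]_1=s_1E$. The top exponents give $\mu=\lambda+1$, so $\lambda$ is
$1$ or $3$. The polynomial $D_\lambda-D_0=(s_{2\lambda}-s_\lambda)[5]_1$ has
the form $s_n-s_{n'}$, but for $\lambda=3$ it has twelve terms. Thus
$\lambda=1$ and $\mu=2$. Then $P$ is the box of $\Fam2$ with $\alpha=(1,0)$
and $\beta=(0,1)$, and Lemma~\ref{unique} finishes this case.

\smallskip
{\it Case} (III). Here $Q=[5]_1[3]_b$, and its constant term forces
$b\in\{0,1,2\}$. We have $4A_2=10(3+b^2)$ and
$$
P=Q\,[2]_{(2,-2\kappa)}\prod_{i=1}^2[3]_{(1,-\lambda_i)}
\prod_{j=1}^2[2]_{(1,-\mu_j)},\qquad E=\sum y^{\lambda_i}+\sum y^{\mu_j}.
$$
The first equation of (\ref{mom}), divided by $-3(x-x^{-1})(s+1)$, is
\begin{multline*}
-B_1(2s+1)=5(\lambda_1+\lambda_2)s(s+2)\\
+\tfrac52(\mu_1+\mu_2)s(s+1)+5\kappa(s+1)(s+2).
\end{multline*}
Putting $s=0,-1,-2$ shows that $B_1=-10\kappa$, $\lambda_i=\kappa\pm\lambda$
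and $\mu_j=-3\kappa\pm\mu$ for some $\lambda,\mu$. The second equation of
(\ref{mom}) at $x=1,-1,\omega$, and the variance of $AB=QE$, give
\begin{align*}
2A_2+2B_2+C_2&=\tfrac{32}5A_2+32\lambda^2+12\mu^2+164\kappa^2,\\
10A_2-18B_2+5C_2&=540\kappa^2-60\mu^2,\\
C_2-A_2-B_2&=30\lambda^2-130\kappa^2,\\
B_2&=A_2+5\lambda^2+5\mu^2+50\kappa^2 .
\end{align*}
Elimination yields
\begin{equation}\label{two}
\tfrac25A_2=13\lambda^2+3\mu^2-144\kappa^2,\qquad
15\lambda^2+\mu^2=256\kappa^2 .
\end{equation}
In particular $\kappa\ne0$, since $A_2>0$.

By (\ref{coset}) and (\ref{D}), $D_{\lambda_i}-C$ is a single power of $y$.
Its first moment shows that the exponent is $2\lambda_i+10\kappa$. Its third
moment then gives
$$
38\lambda_i^3+30\kappa\lambda_i^2+(6A_2-3B_2)\lambda_i-B_3
=(2\lambda_i+10\kappa)^3 .
$$
From $AB=QE$ we get $B_3=30\kappa(\lambda^2-\mu^2)-3\kappa B_2+20\kappa^3$.
Averaging over $i$ and dividing by $6\kappa$, we obtain
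$A_2+5(\mu^2-\lambda^2)=280\kappa^2$. Together with (\ref{two}) this gives
$\lambda^2=\mu^2=16\kappa^2$ and $A_2=280\kappa^2$. So $3+b^2=7(4\kappa)^2$,
which forces $b=2$ and $4\kappa=\pm1$. After inverting $y$ we may take
$\kappa=\frac14$. Then $P$ is the box of $\Fam1$ with $\alpha=(1,-\frac14)$ and
$\beta=(0,1)$, and Lemma~\ref{unique} applies again.
\end{proof}

\section{Second Version of Main Result}

We now translate Theorem~\ref{first} into a statement about $A_c$.

\begin{thm}\label{second}
Let $c\in\N^{24}$ with $\prod c_j=1080$. The image of $A_c\setminus\{0\}$ in
$\Pj^{23}(\C)$ is a finite union of points and lines, all defined over $\Q$.
Up to signs and order of the coordinates, the lines are exactly the following.
$$
\begin{array}{l|l}
\text{entries of $c$ greater than $1$}&\text{lines}\\ \hline
(5,3,3,3,2,2,2)&\Fam1,\ \Fam2\\
(5,4,3,3,3,2)&\Fam1,\ \Fam3\\
(8,5,3,3,3),\ (15,4,3,3,2)\text{ or }(15,8,3,3)&\Fam3\\
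\text{any other}&\text{none}
\end{array}
$$
A primitive integral point of $A_c$ with $\max|d_j|\ge10^8$ is, up to signs and
order, a point of $\Fam1$, $\Fam2$ or $\Fam3$.
\end{thm}

\begin{proof}
Move $\sum s_{d_j}$ to the left side of (\ref{Ac}). Each side is then a sum of
$1128$ exponentials whose exponents are rational linear forms in $d$. The
identity holds if and only if some bijection matches the exponents. So $A_c$
is a finite union of linear subspaces defined over $\Q$. The coordinate
functions on such a subspace form a solution whose rank is the dimension of
the subspace. Theorem~\ref{first} now gives the first assertion and identifies
the lines.

A line occurs for $c$ exactly when its box in Lemma~\ref{three} can be written
as $\prod[c_j]_{d_j}$ for some ordering of its entries. The extreme
coefficients of these boxes are $1$, so $c_j=1$ whenever $d_j=0$. Write
$\langle v\rangle=\zeta^{v/2}-\zeta^{-v/2}$, so that
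$[r]_v=\langle rv\rangle/\langle v\rangle$. For $v\ne0$ taken up to sign, the
$\langle v\rangle$ are multiplicatively independent. So the arrows
$d_j\to c_jd_j$ with $c_j>1$ form chains that lead from the denominators of
the box to its numerators. In each box, divisibility determines which
denominator is joined to which numerator.

For $\Fam2$ all the ratios are prime. For $\Fam1$ the only choice is whether
$\alpha\to4\alpha$ passes through $2\alpha$. For $\Fam3$ the chain
$\beta\to15\beta$ may pass through $3\beta$ or $5\beta$, and
$2\beta\to16\beta$ may pass through $4\beta$. It cannot pass through $8\beta$,
which is not an entry. This gives the table.

For the last assertion take all $d_j\ge0$, with $d_1$ largest. Regard $a$,
$b_i$, $e_i/2$ and $d_1$ as eight unknowns. If $j>1$ and $d_j>0$, then
$d_1+d_j$ is an exponent of $P$. So every $d_j$, and every exponent of $P$, is
the value of an integral linear form in the unknowns. In absolute value, its
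coefficient of $a$ is at most $2$ and its other coefficients are at most $1$.
Each equation in a matching of exponents involves at most three such forms.
Its coefficient vector therefore has length at most
$\sqrt{36+7\cdot9}<10$.

If the kernel of this linear system has dimension at least two,
Theorem~\ref{first} puts $d$ on one of the three families. Otherwise, by
Cramer's rule and Hadamard's inequality, the kernel is spanned by an integral
vector with entries below $10^7$ in absolute value. Then
$\max d_j<9\cdot10^7$.
\end{proof}

\section{Holomorphic Points on the Three Lines}

Primitive integral points of the lines correspond to coprime pairs
$(\alpha,\beta)$. We identify $(\alpha,\beta)$ with its negative. On $\Fam2$ we
also identify it with $(-\alpha,\beta)$, and on $\Fam3$ with
$(-\alpha-\beta,\beta)$. These changes preserve the multiset of the $|d_j|$.

\begin{thm}\label{holo}
For a primitive integral point $d$ of $\Fam1$, $\Fam2$ or $\Fam3$, the following
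are equivalent.
\begin{enumerate}
\item $\Borch(\psi_d)$ is holomorphic.
\item $\phi_d$ is a holomorphic Jacobi form.
\item $d$ appears in Table~$1$.
\end{enumerate}
\end{thm}

\begin{center}
Table 1. The holomorphic products on the three lines.
\begin{longtable}{|r|l|c|c|c|}
\hline
$k$&$N$&$(\alpha,\beta)$ on $\Fam1$&on $\Fam2$&on $\Fam3$\\ \hline
2&$338^*$&$(4,1)$&&$(3,1)$\\
2&$578^*$&$(-4,3)$&$(6,1)$&$(6,1)$\\
2&$713$&$(1,4)$, $(-5,3)$&&\\
2&$722^*$&$(4,3)$&&\\
2&$893$&$(5,3)$&&\\
2&$1058^*$&$(-2,5)$&&\\ \hline
3&$98^*$&$(-2,1)$&$(2,1)$&\\
3&$122$&$(2,1)$&&\\
3&$167$&&$(1,2)$&\\
3&$173$&$(-1,2)$&$(3,1)$&\\
3&$197$&$(1,2)$&&\\
3&$213$&$(3,1)$&&\\
3&$285$&$(-3,2)$&&\\ \hline
5&$38$&&$(0,1)$&\\
5&$42$&$(0,1)$&&\\
5&$53$&$(-1,1)$&$(1,1)$&\\
5&$65$&$(1,1)$&&\\ \hline
8&$8^*$&&&$(1,0)$\\
8&$17$&$(1,0)$&&\\ \hline
9&$15$&&$(1,0)$&\\ \hline
\end{longtable}
\end{center}

The fourteen unstarred products are holomorphic cusp forms by
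\cite[Table~1]{GPY}. The pair $(-2,1)$ printed there at level $173$ should be
$(-1,2)$. For the six starred products we use the following bound. It makes
explicit the positivity found in \cite{GPY15}.

\begin{lm}\label{count}
The coefficient of $q^n\zeta^r$ in $(\phi_d|V_2)/\phi_d$ is at least the number
of $\ell\in\Z^{24}$ with $|\ell|^2=2n+2$ and $\ell\cdot d=r$.
\end{lm}

\begin{proof}
We have
$$
\phi|V_2=2^{k-1}\phi(2\tau,2z)+\tfrac12\phi(\tfrac\tau2,z)
+\tfrac12\phi(\tfrac{\tau+1}2,z).
$$
By the product expansion of $\phi$, the quotient $\phi(2\tau,2z)/\phi$ has
nonnegative coefficients. The other two terms, divided by $\phi$, are
$$
\tfrac12q^{-1}\prod_{j=1}^{24}\prod_{i\ge1}
(1\mp q^{i-\frac12}\zeta^{d_j})(1\mp q^{i-\frac12}\zeta^{-d_j}).
$$
By the triple product identity their sum is
$\eta^{-24}\sum q^{|\ell|^2/2}\zeta^{\ell\cdot d}$, taken over $\ell\in\Z^{24}$
with $|\ell|^2$ even.
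\end{proof}

\begin{proof}[Proof of Theorem~\ref{holo}]
(1) implies (2) because $\phi_d$ is a Fourier-Jacobi coefficient of
$\Borch(\psi_d)$.

\smallskip
{\it Proof that\/} (2) {\it implies\/} (3). We start with $\Fam3$. By
Skoruppa's theorem $J_{1,N}=0$, see \cite[Theorem~5.7]{EZ}. So $d$ has a second
zero entry. This means that $(\alpha,\beta)=(1,0)$, or that $\beta=1$ and
$0\le\alpha\le7$. For $\alpha=0,1,2,4,5,7$ the order function is negative at
$x=r/2N$, with $r=46,47,49,175,206,139$ respectively.

For $\Fam1$ and $\Fam2$, regard $d$ as a linear map $\R^2\to\R^{24}$. The
quadratic form $N$ has determinant $M/2$, where $M=1410$ for $\Fam1$ and
$M=1140$ for $\Fam2$. Consider the following triples $(r_1,r_2;\delta)$:
\begin{align*}
\Fam1:\quad&(477,-118;197),\ (630,425;50),\ (630,-515;50),\ (444,-166;128),\\
\Fam2:\quad&(532,\pm405;143),\ (532,\pm360;128).
\end{align*}
For each of them put $v_0=(r_1,r_2)/M$, and let $h$ be a point of
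$(\Z+\frac12)^{24}$ nearest to $d(v_0)$. Completing the square gives
$$
\ord(d(v))\le\tfrac12|d(v)-h|^2-1=N(v-v_0)-\frac{\delta}{2M}.
$$
Let $\rho$ be the distance from $\beta r_1-\alpha r_2$ to $M\Z$. On
$\R(\alpha,\beta)+\Z^2$, the minimum of $N(v-v_0)$ is
$\rho^2/(2MN(\alpha,\beta))$. So (2) implies
\begin{equation}\label{sieve}
\rho^2\ge\delta\,N(\alpha,\beta).
\end{equation}
Since $\rho\le M/2$, we get $N\le2522$ on $\Fam1$ and $N\le2272$ on $\Fam2$.
It remains to test the coprime pairs in these ranges against (\ref{sieve}).

On $\Fam1$ the first triple leaves the pairs in Table~1 and thirteen others.
The second triple removes $(5,1)$, $(-8,1)$, $(-9,1)$, $(9,2)$, $(3,4)$,
$(-1,4)$ and $(-3,5)$. The third removes $(-5,2)$, $(7,3)$ and $(-1,5)$. The
fourth removes $(-10,1)$, $(-7,3)$ and $(-4,5)$. On $\Fam2$ the triples with
$\delta=143$ leave the pairs in Table~1 together with $(5,1)$ and $(7,2)$. The
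triples with $\delta=128$ remove these two.

\smallskip
{\it Proof that\/} (3) {\it implies\/} (1). Only the starred rows remain. The
terms of $\psi_d$ with $n\le0$ are nonnegative by Theorem~\ref{gpy}. By
Lemma~\ref{count}, we need only find the positive singular coefficients of
$\Theta_d$ with $n\ge1$ and $0\le r\le N$, and supply that many vectors $\ell$
for each. Lemma~\ref{three} gives
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{r|c||r|c}
N&\Theta_d&N&\Theta_d\\ \hline
8&120\,\dfrac{\vartheta_3^2}{\vartheta_1^2}&
578&\dfrac{\vartheta_{15}\vartheta_{16}\vartheta_{18}\vartheta_{21}}
{\vartheta_1\vartheta_2\vartheta_6\vartheta_7}\\
98&2\,\dfrac{\vartheta_5\vartheta_6\vartheta_8\vartheta_9}
{\vartheta_1^2\vartheta_2^2}&
722&\dfrac{\vartheta_{15}\vartheta_{16}\vartheta_{18}\vartheta_{20}\vartheta_{21}}
{\vartheta_1\vartheta_4\vartheta_6\vartheta_7\vartheta_{10}}\\
338&\dfrac{\vartheta_9\vartheta_{12}\vartheta_{15}\vartheta_{16}}
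{\vartheta_1\vartheta_2\vartheta_3\vartheta_4}&
1058&\dfrac{\vartheta_9\vartheta_{16}\vartheta_{21}\vartheta_{25}\vartheta_{30}}
{\vartheta_2\vartheta_3\vartheta_5\vartheta_7\vartheta_{10}}
\end{array}
$$
The singular terms can be read from the Newton polygon. Write
$\Theta_d=m\prod_{v>0}\vartheta_v^{g(v)}$. For generic real $x$ the product
expansion can be rearranged as
\begin{equation}\label{newton}
\Theta_d=\pm m\,q^{n_0}\zeta^{r_0}
\prod_{v\ne0,\ j>vx}(1-q^j\zeta^v)^{g(|v|)} .
\end{equation}
So the support lies in the half plane $n-rx\ge n_0-r_0x$. For small $x>0$ the
vertex $(n_0,r_0)$ is $(0,\frac12\sum vg(v))$, with sign $+$. When $x$ crosses
a reduced fraction $j/v$, we traverse an edge. The terms on this edge are the
current vertex term times $\prod_{i\ge1}(1-T^i)^{g(iv)}$, where
$T=q^j\zeta^v$. The last of these terms is the next vertex.

We let $x$ run from $0$ to $\frac12$ and list the singular lattice points of
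the polygon with $n\ge1$ and $0\le r\le N$. The few interior ones are evaluated
by (\ref{newton}). In all six cases the edge at $x=\frac12$ has only negative
coefficients. It starts at $(2,8)$, $(22,93)$, $(79,327)$, $(138,565)$,
$(172,705)$ and $(256,1041)$ respectively, except that for $N=8$ it reduces to
the nonsingular vertex $(2,8)$ and its sign plays no role. The other singular
points with coefficient at most $0$ are these.
\begin{center}
\begin{tabular}{r|p{0.8\textwidth}}
$98$&$(1,20)$\\
$338$&$(1,37)$, $(3,64)$, $(44,244)$\\
$578$&$(6,118)$, $(73,411)$, $(100,481)$, $(103,488)$, $(121,529)$\\
$722$&$(5,121)$, $(10,170)$, $(16,215)$, $(33,309)$, $(35,318)$, $(54,395)$,
$(67,440)$, $(71,453)$\\
$1058$&$(1,66)$, $(1,67)$, $(3,113)$, $(23,312)$, $(24,319)$, $(33,374)$,
$(47,446)$, $(48,451)$, $(80,582)$, $(155,810)$, $(160,823)$
\end{tabular}
\end{center}
All remaining singular points are in Table~2. Their coefficient is $1$ unless
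a superscript or the text below says otherwise.

Table~2 also gives the vectors. Take $d$ with nonnegative entries, as listed
in section~8, and let $\ell_0$ be the integral vector nearest to $xd$. The
symbol $+j$ means adding $1$ to a coordinate of $\ell_0$ at which $d$ has the
entry $j$, and $-j$ means subtracting $1$. Repeated symbols refer to different
coordinates. When $j$ occurs twice in $d$, the symbol allows two choices.

\begin{center}
Table 2. Positive singular terms of $\Theta_d$, and vectors $\ell$.
\small
\begin{longtable}{|r|l|c|p{0.55\textwidth}|}
\hline
$N$&$x$&$(|\ell_0|^2,\ell_0\cdot d)$&$(n,r)$: changes to $\ell_0$\\ \hline
338&0.295&$(58,195)$&$(28,195)$: none\\ \hline
578&0.08&$(9,91)$&$(4,97)$: ${+}6$\\
&0.16&$(30,181)$&$(12,167)$: ${-}4{-}10$; \ $(13,174)$: ${+}3{-}10$;\newline
$(14,181)$: none; \ $(14,180)^2$: ${+}3{-}4$;\newline
$(15,187)$: ${+}3{+}3$; \ $(16,193)$: ${+}3{+}9$\\
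&0.295&$(103,342)$&$(52,347)$: ${+}5$\\ \hline
722&0.16&$(39,232)$&$(19,235)$: ${+}3$; \ $(20,241)$: ${+}9$;\newline
$(21,247)$: ${+}3{+}3{+}9$\\
&0.225&$(75,325)$&$(37,327)$: ${+}2$\\
&0.295&$(128,427)$&$(59,413)$: ${-}2{-}12$; \ $(61,420)$: ${+}5{-}12$;\newline
$(63,427)$: none; \ $(64,430)$: ${+}5{-}2$;\newline $(66,437)$: ${+}5{+}5$\\
&0.41&$(247,595)$&$(125,601)$: ${+}6$\\ \hline
1058&0.295&$(184,621)$&$(87,607)$: ${-}2{-}12$; \ $(89,614)$: ${+}5{-}12$;\newline
$(91,621)$: none; \ $(92,624)^2$: ${+}5{-}2$;\newline
$(94,631)$: ${+}5{+}5$; \ $(97,641)$: ${+}5{+}15$\\
&0.348&$(253,729)$&$(129,739)$: ${+}10$\\
&0.4&$(346,854)$&$(163+2i,831+5i)$, $0\le i\le8$: see below;\newline
$(178,868)^4$: ${+}3{+}11$ or ${+}6{+}8$ or ${+}1{+}13$;\newline
$(180,873)^2$: ${+}8{+}11$ or ${+}6{+}13$;\newline
$(182,878)$: ${+}11{+}13$;\newline $(185,885)$: ${+}1{+}6{+}11{+}13$\\
&0.456&$(441,964)$&$(220,965)$: ${+}1$\\ \hline
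\end{longtable}
\end{center}

For $N=1058$ the nine points $(163+2i,831+5i)$ have coefficients
$1,1,2,2,3,2,2,1,1$. The fifteen ways of applying two of the six changes
$+1,+6,+11,-4,-9,-14$ give exactly these numbers of vectors. In every case
there are at least as many vectors as the coefficient of $\Theta_d$. So all
singular coefficients of $\psi_d$ are nonnegative.
\end{proof}

Theorems \ref{second} and \ref{holo} together give the following.

\begin{cor}
Over all $c$, only finitely many primitive integral points of $A_c$ give
holomorphic Borcherds products. Each of them has $\max|d_j|<10^8$.
\end{cor}

\section{Examples}

\begin{cor}
For $N=338$, $578$, $722$ and $1058$ there is a holomorphic Borcherds product
in $M_2(K(N))^-$ whose leading Fourier-Jacobi coefficient is $\phi_d$, where
$d$ is the following list. Exponents denote repetition.
\begin{align*}
338:\quad&0^2,1^3,2^3,3^3,4^3,5^2,6^2,7^2,8,9,10,11\\
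578:\quad&0^2,1^3,2^2,3^2,4^2,5^2,6^2,7^2,8,9,10,11,12,13,14\\
722:\quad&0^2,1^2,2^2,3^2,4^2,5^2,6^2,7^2,8,9,10,11,12,13,14,17\\
1058:\quad&0^2,1,2^2,3^2,4,5^2,6,7^2,8,9,10^2,11,12,13,14,15,17,20
\end{align*}
\end{cor}

Being antisymmetric, these forms are not Gritsenko lifts. They are not cusp
forms, because the order function of $\phi_d$ vanishes at $x=\frac1{13}$,
$\frac2{17}$, $\frac2{19}$ and $\frac1{23}$ respectively. The same happens at
$x=\frac17$ for level $98$ and at $x=\frac12$ for level $8$. So the table in
\cite{GPY} contains every cusp form on the three lines. We claim no novelty
for the forms of levels $8$ and $98$; a product with the same leading theta
block as the latter appears in \cite{GW}.

We close with the isolated points. Identity (\ref{split}) also explains the
example of level $587$ in \cite{GPY}, and it produces other solutions:
$$
\begin{array}{r|r|l|r|l}
k&N&Y&u&R\\ \hline
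2&587&[5]_3[3]_2[3]_6&13&[3]_1[2]_5[2]_8[2]_{11}\\
2&323&[5]_1[3]_2[3]_6&1&[3]_1[2]_3[2]_5[2]_8\\
4&87&[5]_1[3]_2[3]_2&3&[3]_1[2]_1[2]_3[2]_4
\end{array}
$$
In each row the seven steps occur among the entries of $d$. So these are points
of $A_c$ for $c=(5,3,3,3,2,2,2,1,\dots,1)$. None of the three level forms
represents $587$, $323$ or $87$. By Theorem~\ref{second} the three points are
therefore isolated. We do not know the full list of isolated points, nor
whether the equivalence of (1) and (2) in Theorem~\ref{holo} holds at all of
them.

\end{document}
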